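\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
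\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hl}{\hat\lambda}

\title[Jacquet's bound and Ramakrishnan's conjecture]{Local converse theorems for supercuspidal representations of $\GL_n$: Jacquet's bound and Ramakrishnan's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge4$ and every non-archimedean local field, we prove that the bound $\lfloor n/2\rfloor$ in the local converse theorem is sharp for supercuspidal representations, and that Ramakrishnan's conjecture on exterior power gamma factors is false. For all even $n$, and for many odd $n$, the bound stays sharp even if one uses all algebraic representations of the dual group. For $\GL_5(\Q_p)$ with $p\equiv-1\pmod 5$, it does not.
\end{abstract}

\maketitle

\section{Introduction}

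Let $F$ be a non-archimedean local field whose residue field has cardinality $q$ and characteristic $p$, and let $\psi$ be a non-trivial additive character of $F$. The local converse problem asks which gamma factors are needed to recognize a representation of $\GL_n(F)$. The following answer was predicted by Jacquet.

\begin{thm}[Chai \cite{Chai}, Jacquet--Liu \cite{JL}]\label{thm:jacquet}
An irreducible generic representation $\pi$ of $\GL_n(F)$ is determined by its central character and the factors $\gamma(s,\pi\times\tau,\psi)$, where $\tau$ runs over the irreducible generic representations of $\GL_m(F)$ with $1\le m\le\lfloor n/2\rfloor$.
\end{thm}

The bound $\lfloor n/2\rfloor$ has been expected to be sharp for supercuspidal representations in all cases, see \cite{JL}. For $F$ of characteristic zero and $p>n$, this was proved by Adrian--Liu--Stevens--Tam \cite{ALST} when $n$ is prime, and by Adrian \cite{Adr} in general. Adrian also points to an earlier analogous result of Henniart for $L$- and $\epsilon$-factors.

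One may hope to trade twists of high rank for other representations of the dual group. Let $\varphi_\pi$ be the Langlands parameter of $\pi$. For an algebraic representation $r$ of $\GL_n(\C)$, put
$$\gamma(s,\pi,r\otimes\tau,\psi)=\gamma(s,(r\circ\varphi_\pi)\otimes\varphi_\tau,\psi).$$
The next conjecture goes back to \cite{Ram}. We take its formulation from Ye--Zelingher \cite{YZ}.

\begin{conj}[Ramakrishnan]\label{conj}
An irreducible unitarizable supercuspidal representation $\pi$ of $\GL_n(F)$ is determined by its central character and the factors $\gamma(s,\pi,\wedge^j\otimes\chi,\psi)$, where $1\le j\le\lfloor n/2\rfloor$ and $\chi$ runs over the characters of $F^\times$.
\end{conj}

For $n\le3$ this is contained in Theorem \ref{thm:jacquet}. Ye and Zelingher gave evidence for it by computing the twisted exterior square factors of simple supercuspidal representations. Adrian and Stevens \cite{AS} then found a counterexample for $n=4$, with $F$ of characteristic zero and $p$ odd. This leaves open what happens for other $n$, whether exterior powers lower Jacquet's bound at all, and whether a larger family of representations $r$ would repair the conjecture.

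Let $\cR$ be a set of algebraic representations of $\GL_n(\C)$. We write $\All$ for the set of all of them. An \textbf{$(\cR,t)$-pair} consists of two non-isomorphic irreducible unitarizable supercuspidal representations $\pi,\pi'$ of $\GL_n(F)$, with the same central character, such that
$$\gamma(s,\pi,r\otimes\tau,\psi)=\gamma(s,\pi',r\otimes\tau,\psi)$$
for all $r\in\cR$, all $m<t$, and all irreducible generic representations $\tau$ of $\GL_m(F)$. Our main results are the following.

\begin{thm}\label{thm:sharp}
Let $F$ be any non-archimedean local field, let $n\ge4$, and let $t=\lfloor n/2\rfloor$.
\begin{enumerate}
\item There is a $(\{\mathrm{std}\},t)$-pair. That is, Jacquet's bound is sharp for supercuspidal representations.
\item There is an $(\All,t)$-pair if $n$ is even, if $n=p$, or if $p\nmid n$ and $\gcd(n,q-1)>1$.
\item If $F$ has characteristic zero and $p\nmid n$, there is an $(\cR,t)$-pair for every finite set $\cR$.
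\end{enumerate}
\end{thm}

\begin{thm}\label{thm:ram}
Conjecture \ref{conj} is false for every $F$ and every $n\ge4$. Moreover, there is an $(\All,2)$-pair, except possibly when $n\in\{5,7,11\}$ and $p\equiv q\equiv-1\pmod n$.
\end{thm}

Thus, outside these exceptions, the whole collection of Langlands gamma factors twisted by characters does not determine a supercuspidal representation. Some restriction on odd $n$ is necessary in both theorems, because of the following converse theorem.

\begin{thm}\label{thm:five}
Let $p\equiv-1\pmod5$. An irreducible supercuspidal representation $\pi$ of $\GL_5(\Q_p)$ is determined, among such representations, by the factors $\gamma(s,\pi,r\otimes\chi,\psi)$, where $r\in\All$ and $\chi$ runs over the characters of $\Q_p^\times$.
\end{thm}

By Theorem \ref{thm:sharp}(3), no finite set of representations $r$ suffices here.

To treat all $r$ at once, we split $r\circ\varphi_\pi$ according to the weights of a torus. We choose the two parameters so that each summand is either too ramified for a twist of small rank to see the difference, or is matched by an isomorphic summand on the other side. For odd $n$ we start from the construction of \cite{ALST,Adr}, in which a character of a totally ramified extension is changed at level one. The role of polynomials in the element representing that character is visible in \cite[Section 2]{AS}. Those computations need the twisting representation to be tame. We remove this condition by comparing two explicit Whittaker functions inside the Rankin--Selberg functional equation.

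Section \ref{sec:prelim} recalls what we need about epsilon factors and supercuspidal representations. In Section \ref{sec:comp} we construct the pairs and compare their gamma factors. The three theorems are proved in Section \ref{sec:converse}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}
Let $\oo$, $\pp=(\varpi)$ and $\ff$ be the ring of integers, the maximal ideal and the residue field of $F$. The choice of $\psi$ does not affect our statements, and we take it trivial on $\pp$ but not on $\oo$.

For a finite extension $K/F$ we use the same symbols with a subscript, and put $U_K^i=1+\pp_K^i$. The normalized valuation $v_K$ is extended to $\bar F$, and $\val=v_F$. The \textbf{level} of a character of $K^\times$ is the least $k\ge0$ such that it is trivial on $U_K^{k+1}$. For $K/F$ separable, put $\psi_K=\psi\circ\tr_{K/F}$. This character is trivial on $\pp_K$, and is non-trivial on $\oo_K$ if $K/F$ is tame. If $\chi$ is a multiplicative character of a subfield of $K$, then $\chi_K$ is its composition with the norm.

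Representations of the Weil group $\cW_K$ are semisimple, and its characters are identified with those of $K^\times$. For representations $V,V'$ of $\cW_K$ of the same dimension, we write $V\sim_tV'$ if
$$\gamma(s,V\otimes\tau,\psi_K)=\gamma(s,V'\otimes\tau,\psi_K)\qquad\text{whenever }\dim\tau<t.$$
This relation is preserved by direct sums. It is preserved by $\Ind_{K/F}$, by the projection formula and inductivity in degree zero. If two characters satisfy $\omega\sim_2\omega'$, then $\omega=\omega'$, as one sees from the poles. So, for $t\ge2$, we obtain an $(\cR,t)$-pair from any two non-isomorphic irreducible $n$-dimensional representations $V,V'$ of $\cW_F$ with finite image such that $r\circ V\sim_tr\circ V'$ for all $r\in\cR\cup\{\det\}$.

For $k$ prime to $n$, let $t(k)$ be the least positive integer $i$ with $ik\equiv\pm1\pmod n$. If $n$ is odd and $k\equiv\pm2\pmod n$, then $t(k)=(n-1)/2$.

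\subsection{Epsilon factors}
Let $K/F$ be finite and separable. An element $c\in K$ with $\val c<0$ \textbf{represents} a character $\omega$ of $K^\times$ if $\omega(1+x)=\psi_K(cx)$ whenever $\val x>-\frac12\val c$. Expanding the norm shows that $c$ then represents $\omega_L$ for every finite separable $L/K$. If $c,c'$ represent $\omega,\omega'$ and $\val c\neq\val c'$, then $c+c'$ represents $\omega\omega'$.

Suppose that $K/F$ is tame and that $\omega$ has level $k\ge1$. Then $\omega$ is represented by some $c$ with $v_K(c)=-k$, unique modulo $U_K^{\lceil k/2\rceil}$. By \cite[23.5, 23.6]{BH06},
\begin{equation}\label{eq:eps}
\epsilon(s,\omega,\psi_K)=q_K^{k(1/2-s)}\omega(c)^{-1}\psi_K(c)\,G,
\end{equation}
where $G=1$ for odd $k$, and $G=q_K^{-1/2}\sum_{x\in\pp_K^{k/2}/\pp_K^{k/2+1}}\omega(1+x)^{-1}\psi_K(cx)$ for even $k$. Hence, for $\eta$ of level less than $k/2$,
\begin{equation}\label{eq:twist}
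\epsilon(s,\omega\eta,\psi_K)=\eta(c)^{-1}\epsilon(s,\omega,\psi_K).
\end{equation}
If $K/F$ is wild, rescaling $\psi_K$ shows that \eqref{eq:twist} holds once $-\val c$ is large enough in terms of $K$ and $\eta$.

We also use the following case of the main theorem of Deligne--Henniart \cite{DH}. If a representation $Y$ of $\cW_K$ has no non-zero vector fixed by wild inertia, there is $c_Y\in K^\times$ such that, for every tamely ramified representation $R$,
\begin{equation}\label{eq:DH}
\epsilon(s,Y\otimes R,\psi_K)=\det R(c_Y)^{-1}\epsilon(s,Y,\psi_K)^{\dim R}.
\end{equation}

\subsection{Supercuspidal representations attached to a minimal element}\label{sec:types}
Let $E=F[\beta]$ be a totally ramified extension of degree $n$, possibly inseparable, such that $k=-v_E(\beta)$ is positive and prime to $n$. Identify $E$ with $F^n$ through the basis $e_i=\beta^{i-1}$, so that $E^\times\subset\GL_n(F)$. For $j\ge1$, let $\cU^j$ be the group of matrices $1+x$ with $x\pp_E^i\subset\pp_E^{i+j}$ for all $i$. Put
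$$H^1=U_E^1\,\cU^{\lfloor k/2\rfloor+1},\qquad J^1=U_E^1\,\cU^{\lceil k/2\rceil},\qquad J=E^\times\cU^{\lceil k/2\rceil}.$$
A \textbf{simple character} is an extension to $H^1$ of the character $1+x\mapsto\psi(\tr\beta x)$ of $\cU^{\lfloor k/2\rfloor+1}$. We recall the following from \cite{Car} and \cite{BK}. Simple characters exist and are normalized by $J$. Each one lies in a unique irreducible representation of $J^1$. That representation extends to $J$, and two extensions differ by a tame character of $E^\times$. For any extension $\Lambda$, the representation $\pi_\Lambda=\ind_J^{\GL_n(F)}\Lambda$ is irreducible and supercuspidal. For fixed $\beta$, it determines $\Lambda$.

Suppose that $p\nmid n$ and that $\beta$ represents a character $\theta$ of $E^\times$. By Bushnell--Henniart \cite{BH05}, $\Ind_{E/F}\theta$ is then the parameter of some $\pi_\Lambda$ whose simple character agrees with $\theta$ on $U_E^1$.

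\section{Comparison of the twisted gamma factors}\label{sec:comp}

\subsection{Preliminary lemmas}
We begin in the setting of Section \ref{sec:types}, with $k\ge3$.

\begin{lem}\label{lem:poly}
If $f\in F[X]$ is non-zero and $\deg f<t(k)$, then $f(\beta)\in F^\times\beta^{\Z}U_E^2$.
\end{lem}
\begin{proof}
A non-zero term $a_i\beta^i$ has valuation congruent to $-ik$ modulo $n$. So the valuations of two different non-zero terms differ by at least $2$.
\end{proof}

\begin{prop}\label{prop:RS}
Let $\eta$ be a character of $E^\times/F^\times\beta^{\Z}U_E^2$, viewed as a character of $J$ trivial on $\cU^{\lceil k/2\rceil}$. For $m<t(k)$ and every irreducible generic representation $\tau$ of $\GL_m(F)$,
$$\gamma(s,\pi_\Lambda\times\tau,\psi)=\gamma(s,\pi_{\Lambda\otimes\eta}\times\tau,\psi).$$
\end{prop}
\begin{proof}
We use the Whittaker functions of \cite{BH98,PS}, whose construction is short in this case. Let $N_n$ be the upper unipotent subgroup, with character $\psi(u)=\psi(\sum u_{i,i+1})$. An element of $\cU^j$ sends $y\in E^\times$ into $yU_E^j$. If $ah\in N_n$ with $a\in E^\times$ and $h\in\cU^j$, then $ah$ fixes $e_1=1$, so $a\in U_E^j$. Hence
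$$N_n\cap J\subset\cU^{\lceil k/2\rceil},\qquad N_n\cap H^1\subset\cU^{\lfloor k/2\rfloor+1}.$$
Since $\beta$ is a companion matrix, $\tr\beta(u-1)=\sum u_{i,i+1}$ for $u\in N_n$. So $\psi$ and the simple character glue to a character of $(N_n\cap J)H^1$. The representation of $J^1$ induced from it is a multiple of $\Lambda|_{J^1}$. Therefore $\Lambda$ has a non-zero $(N_n\cap J,\psi)$-equivariant functional $\ell$.

Choose $v$ with $\ell(v)=1$. By Frobenius reciprocity, the function supported on $N_nJ$ and given by $W(uj)=\psi(u)\ell(\Lambda(j)v)$ lies in the Whittaker model of $\pi_\Lambda$. The same $\ell$ and $v$ give a function $W'$ for $\pi_{\Lambda\otimes\eta}$. If $g=uah$ with $u\in N_n$, $a\in E^\times$ and $h\in\cU^{\lceil k/2\rceil}$, then $g^{-1}e_1\in a^{-1}U_E^2$. Thus, for all $g\in\GL_n(F)$,
$$W'(g)=\eta(g^{-1}e_1)^{-1}W(g).$$
By Lemma \ref{lem:poly}, $W$ and $W'$ agree on
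$$\Omega=\{g\mid g^{-1}e_1\in Fe_1+\dots+Fe_{m+1}\}.$$
This set is stable under right multiplication by $\GL_{m+1}(F)$, embedded in the upper left corner.

The functional equation of \cite[Theorem 2.7]{JPSS} expresses $\gamma(s,\pi_\Lambda\times\tau,\psi)$, up to a sign depending only on $n$ and $\tau$, as a quotient of two integrals. The denominator is
\begin{equation}\label{eq:RS}
\int_{N_m\backslash\GL_m(F)}W(\diag(g,I_{n-m}))W_\tau(g)|\det g|^{s-\frac{n-m}2}dg.
\end{equation}
The numerator involves $W$ only at points $g=w_n\,{}^ty^{-1}\diag(I_m,w_{n-m})$, where $w_i$ is the antidiagonal permutation matrix and $y$ has last row $(0,\dots,0,1)$. Such a point satisfies $g^{-1}e_1=e_{m+1}$. So both integrals depend only on the restriction of the Whittaker function to $\Omega$.

It remains to find a linear combination of $\GL_{m+1}(F)$-translates of $W$ for which \eqref{eq:RS} is non-zero. Let $P$ be the mirabolic subgroup of $\GL_{m+1}(F)$. The elements of $J$ with last row $(0,\dots,0,1)$ form a compact set, so $W|_P$ is a non-zero element of $\ind_{N_{m+1}}^P\psi$. This representation is irreducible \cite[5.13]{BZ}. Hence combinations of $P$-translates of $W$ restrict to all elements of $\ind_{N_m}^{\GL_m(F)}\psi$, and one of these makes \eqref{eq:RS} non-zero.
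\end{proof}

\begin{cor}\label{cor:galois}
Suppose that $p\nmid n$, that $\beta$ represents $\theta$, and that $\eta$ is as in Proposition \ref{prop:RS}. Then $\Ind_{E/F}\theta\sim_{t(k)}\Ind_{E/F}\theta\eta$.
\end{cor}
\begin{proof}
We may assume $t(k)\ge2$. By Section \ref{sec:types}, these are the parameters of $\pi_\Lambda$ and $\pi_{\Lambda\otimes\eta\nu}$, for some $\Lambda$ and some tame character $\nu$ of $E^\times$. Their determinants agree, so $\nu$ is trivial on $F^\times$. Hence $\pi_{\Lambda\otimes\eta\nu}$ is the twist of $\pi_{\Lambda\otimes\eta}$ by an unramified character $\nu_0$ with $\nu_0^n=1$. This twist multiplies the standard epsilon factor by $\nu_0(\varpi)^k$. But both representations have the same epsilon factor as $\pi_\Lambda$, by \eqref{eq:twist} and Proposition \ref{prop:RS} respectively. So $\nu_0=1$, and Proposition \ref{prop:RS} applies.
\end{proof}

We now describe the composition of an induced representation with $r$. Let $E/F$ be any finite separable extension, $M$ its Galois closure, and $\Sigma=\cW_F/\cW_E$ the set of $F$-embeddings of $E$ in $M$. Let $\rho$ be a representation of $\cW_E$ of dimension $n/[E:F]$. The torus $(\C^\times)^\Sigma\subset\GL_n(\C)$ acts by scalars on the summands of $\Ind_{E/F}\rho=\bigoplus_{x\in\Sigma}x\otimes\rho$.

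For $\lambda\in\Z^\Sigma$, let $r_\lambda$ be the $\lambda$-weight space of this torus in $r$. Through $r\circ\Ind_{E/F}\rho$, the group $\cW_F$ permutes the spaces $r_\lambda$. Let $F_\lambda\subset M$ be the field fixed by the stabilizer of $\lambda$, and let $R_\lambda$ be the representation of $\cW_{F_\lambda}$ on $r_\lambda$. For a character $\theta$ of $E^\times$, define a character of $K^\times$, where $K=F_\lambda$, by
\begin{equation}\label{eq:thetalambda}
\theta_\lambda(a)=\prod_{x\in\cW_K\backslash\Sigma}\theta\bigl(x^{-1}\Nm_{Kx(E)/x(E)}a\bigr)^{\lambda(x)}.
\end{equation}

\begin{lem}\label{lem:weights}
We have $(\theta_\lambda)_M=\prod_{x\in\Sigma}(\theta\circ x^{-1})_M^{\lambda(x)}$ and
$$r\circ\Ind_{E/F}(\theta\otimes\rho)\cong\bigoplus_{\lambda\in\cW_F\backslash\Z^\Sigma}\Ind_{F_\lambda/F}(\theta_\lambda\otimes R_\lambda).$$
\end{lem}
\begin{proof}
Choose coset representatives, and write $wx=x'h(w,x)$ with $h(w,x)\in\cW_E$. Then $\Ind(\theta\otimes\rho)(w)=z(w)\Ind\rho(w)$, where $z(w)$ is the element of the torus with $z(w)_{x'}=\theta(h(w,x))$. So $\cW_F$ still permutes the spaces $r_\lambda$, and $w\in\cW_K$ acts on $r_\lambda$ by $\lambda(z(w))R_\lambda(w)$. The product of the $\theta(h(w,x))$ over one $\cW_K$-orbit is a transfer. By class field theory, $\lambda\circ z$ is therefore the character \eqref{eq:thetalambda}. Restricting $\lambda\circ z$ to $\cW_M$ gives the first formula.
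\end{proof}

We call $\Ind_{F_\lambda/F}(\theta_\lambda\otimes R_\lambda)$ the \textbf{$\lambda$-summand}. If $\rho=1$, then $R_\lambda$ factors through $\Gal(M/F_\lambda)$.

\subsection{The even case}
The construction for even $n$ works for every composite $n$.

\begin{thm}\label{thm:even}
If $d\mid n$ and $1<d<n$, there is an $(\All,d)$-pair.
\end{thm}
\begin{proof}
Let $E\subset L$ be the unramified extensions of $F$ of degrees $d$ and $n$, and let $\Gamma=\Gal(E/F)$.

We first choose a tame representation. Let $\xi$ be a tame character of $L^\times$ with $\xi(\varpi)=(-1)^{n/d-1}$, whose restriction to $\ff_L^\times$ has order $(q^n-1)/(q^d-1)$. This order exceeds $q^{n/2}$, so the $n$ conjugates of $\xi$ are distinct. Hence $\rho=\Ind_{L/E}\xi$ is irreducible and its $d$ conjugates under $\Gamma$ are distinct. Also $\det\rho=1$, because $\xi$ is trivial on $\ff_E^\times$.

Next we choose a wild character. The characters of $E^\times$ of level at most one which are trivial on $\varpi$ and on the roots of unity of order prime to $p$ form a $\Gamma$-module dual to $\ff_E$. By the normal basis theorem it is free over $\F_p[\Gamma]=\F_p[X]/(X^d-1)$. Write $d=p^ad'$ with $p\nmid d'$, and let $g$ be an irreducible factor modulo $p$ of the $d'$th cyclotomic polynomial. Choose a submodule $A\cong\F_p[X]/(g^{p^a})$, with generator $\theta$. Choose $\sigma\ne1$ in $\Gamma$, of order $p$ if $a>0$.

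The group $\Gamma$ acts faithfully on $A$, so $\sigma\theta\neq\theta$. A non-trivial element of $\Gamma$ of order prime to $p$ fixes no non-zero element of $A$, and every non-trivial $p$-subgroup of $\Gamma$ contains $\sigma$. Therefore
\begin{equation}\label{eq:dichotomy}
\text{each element of $A$ is fixed by $\sigma$ or has trivial stabilizer in $\Gamma$.}
\end{equation}
Put $\theta'=\sigma\theta$, $V=\Ind_{E/F}(\theta\otimes\rho)$ and $V'=\Ind_{E/F}(\theta'\otimes\rho)$. These are irreducible, since $\theta$ has trivial stabilizer. An isomorphism between them would force $\rho$ to be fixed by $\sigma$, so $V\not\cong V'$.

Let $\lambda\in\Z^\Sigma=\Z[\Gamma]$. By \eqref{eq:thetalambda}, $\theta_\lambda$ has order dividing $p$ and is trivial on $\varpi$. So it is determined by $(\theta_\lambda)_E=\lambda\theta\in A$. In the same way, $\theta'_\lambda$ is determined by $\sigma\lambda\theta$. If $\sigma$ fixes $\lambda\theta$, the $\lambda$-summands of $r\circ V$ and $r\circ V'$ are thus isomorphic.

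Otherwise $\lambda\theta$ has trivial stabilizer by \eqref{eq:dichotomy}, and $F_\lambda=E$. The group $\cW_E$ acts on $\Ind_{E/F}\rho$ through $\mathrm{SL}_{n/d}(\C)^d$, so $R_\lambda$ is tame with trivial determinant. Let $\tau$ be a representation of $\cW_F$ of dimension less than $d$. The restriction of $\theta_\lambda^{-1}$ to wild inertia has $d$ distinct $\cW_F$-conjugates, so it does not occur in $\tau$. By \eqref{eq:DH},
$$\gamma(s,\theta_\lambda\otimes R_\lambda\otimes\tau|_{\cW_E},\psi_E)=\gamma(s,\theta_\lambda\otimes\tau|_{\cW_E},\psi_E)^{\dim r_\lambda}.$$
The same holds for $\theta'_\lambda=\sigma\theta_\lambda$. The two right hand sides are equal, because $\sigma$ fixes $\tau|_{\cW_E}$ and $\psi_E$. Hence $r\circ V\sim_dr\circ V'$.
\end{proof}

\subsection{The odd case}\label{sec:odd}
Let $n\ge5$ be odd and prime to $p$. Let $E=F(\varpi_E)$ with $\varpi_E^n=\varpi$, and put $M_0=F(\mu_n)$, so that $M=EM_0$. We identify both $\Sigma$ and the inertia group $\Gal(M/M_0)$ with $\mu_n$, letting $\zeta$ send $\varpi_E$ to $\zeta\varpi_E$. We apply Lemma \ref{lem:weights} with $\rho=1$. A weight is an element $\lambda\in\Z[\mu_n]$, and $(\theta_\lambda)_M=\lambda\theta_M$. On the additive group of $M$, $\lambda$ multiplies $\varpi_E^{-l}$ by
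$$\hl(l)=\sum_{\zeta\in\mu_n}\lambda(\zeta)\zeta^{-l}\in\oo_{M_0}.$$
Congruences between these numbers are taken modulo $\pp_{M_0}$. For $K=F_\lambda$, we write $K_0=K\cap M_0$.

Let $\cX$ be the group of characters of $E^\times/F^\times$ of $p$-power order. Restriction identifies it with the group of characters of $U_E^1/U_F^1$. For $\theta\in\cX$, formula \eqref{eq:thetalambda} shows that $\theta_\lambda$ has $p$-power order and is trivial on $K_0^\times$. Hence $\theta_\lambda=1$ as soon as $\lambda\theta_M$ is trivial on $U_M^1$. In particular,
\begin{equation}\label{eq:eta}
\eta_\lambda=1\quad\text{if $\eta\in\cX$ has level one and $\hl(1)\equiv0$.}
\end{equation}
Suppose that two distinct elements of $\cX$ have the same level $k$, prime to $n$, and agree on $U_E^k$. Then they induce irreducible, non-isomorphic representations of $\cW_F$. This follows from Mackey's formula, since $\mu_n$ acts faithfully by scalars on $U_M^k/U_M^{k+1}$. It covers all the pairs that we construct from $\cX$.

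Fix $k\ge3$ prime to $n$, and put $\beta=\varpi_E^{-k}$.

\begin{lem}\label{lem:kummer}
Let $\theta,\eta\in\cX$, with $\eta$ of level one. Suppose that $\lambda\theta_M$ has level at least $3$ and is represented by an element of $M_0^\times\beta U_M^2$. Then the $\lambda$-summands for $\theta$ and $\theta\eta$ are related by $\sim_{t(k)}$.
\end{lem}
\begin{proof}
The level of $\lambda\theta_M$ is congruent to $k$ modulo $n$, so no non-trivial element of $\mu_n$ fixes $\lambda$. Hence $M$ is unramified over $K=F_\lambda$, the extension $K/K_0$ is totally ramified of degree $n$, and $R_\lambda$ is a sum of unramified characters $\nu$. The character $\theta_\lambda$ has the same level as $\lambda\theta_M$, and $\eta_\lambda$ has level at most one.

Let $c\in K$ represent $\theta_\lambda$. It also represents $\lambda\theta_M$, so $c\in M_0^\times\beta U_M^2$ and $c^{n(q_M-1)}\in\varpi^{\Z}U_K^2$. As $\eta_\lambda$ has $p$-power order, $\eta_\lambda(c)=1$. Apply Corollary \ref{cor:galois} over $K_0$ to each $\theta_\lambda\nu$, and induce to $F$.
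\end{proof}

\begin{thm}\label{thm:odd}
There is an $(\cR,t(k))$-pair in each of the following cases.
\begin{enumerate}
\item $\cR=\All$ and $k\equiv p\pmod n$.
\item $\cR=\All$, $\gcd(n,q-1)>1$, $p\nmid k$ and $p(k-n)<k-1$.
\item $\cR$ is finite and $F$ has characteristic zero.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $\eta\in\cX$ of level one. Since $\tr_{E/F}\beta=0$, there is $\theta\in\cX$ with
\begin{equation}\label{eq:top}
\theta(1+x)=\psi_E(\beta x),\qquad x\in\pp_E^{k-1}.
\end{equation}
For any such $\theta$, Lemma \ref{lem:kummer} applies whenever $\hl(k)\not\equiv0$, because $\lambda\theta_M$ is then represented by an element of $\hl(k)\beta U_M^2$.

(1) Take $\Ind_{E/F}\theta$ and $\Ind_{E/F}\theta\eta$. We have $\hl(k)\equiv\hl(1)^p$. So for each $\lambda$, either Lemma \ref{lem:kummer} or \eqref{eq:eta} applies.

(2) We claim that $\theta$ can be chosen so that
\begin{equation}\label{eq:pure}
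\theta_\lambda=1\quad\text{whenever }\hl(k)\equiv0.
\end{equation}
First we check that the character \eqref{eq:top} is trivial on every $p$th power $(1+x)^p\in U_E^{k-1}$ with $x\in\pp_E$. If $v_E(x)\le k-n$, the hypothesis gives $(p-1)v_E(x)<n$. Then $(1+x)^p-1$ has valuation $pv_E(x)<k-1$, which is excluded. So $v_E(x)>k-n$ and $px\in\pp_E^{k+1}$. Writing $x=\sum a_j\varpi_E^j$ with Teichm\"uller coefficients, we get $(1+x)^p\equiv1+\sum a_j^p\varpi_E^{jp}$ modulo $\pp_E^{k+1}$. There is no term in $\varpi_E^k$, and a term in $\varpi_E^{k-1}$ contributes trace zero to \eqref{eq:top}. This proves the assertion. Hence \eqref{eq:top} extends to a character $\theta^0$ of $U_E^1$ of order $p$.

The algebra $\F_p[\mu_n]$ is a product of fields. Let $e$ be the primitive idempotent with $\hat e(k)=1$. Then $\hat e(0)=0$, and $\lambda e=0$ whenever $\hl(k)\equiv0$. Since $e^q=e$, the character $e\theta^0_M$ of $U_M^1$ is invariant under $\Gal(M/E)$. As $M/E$ is unramified, it equals $\theta_M$ for a character $\theta$ of $U_E^1$. This $\theta$ satisfies \eqref{eq:top} because $\hat e(k)=1$, and is trivial on $U_F^1$ because $\hat e(0)=0$. The corresponding element of $\cX$ satisfies \eqref{eq:pure}.

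By assumption, $F$ contains an $n$th root of unity $\zeta_0\ne1$. Let $\eta'\neq\eta$ be the conjugate of $\eta$ under the automorphism $\varpi_E\mapsto\zeta_0\varpi_E$ of $E$. Take $V=\Ind_{E/F}\theta\eta$ and $V'=\Ind_{E/F}\theta\eta'$. If $\hl(k)\not\equiv0$, two applications of Lemma \ref{lem:kummer} relate their $\lambda$-summands by $\sim_{t(k)}$.

By \eqref{eq:pure}, the remaining summands add up to the subrepresentations of $r\circ\Ind_{E/F}\eta$ and $r\circ\Ind_{E/F}\eta'$ on the space $D=\bigoplus_{\hl(k)\equiv0}r_\lambda$. There is an isomorphism $g:\Ind_{E/F}\eta\to\Ind_{E/F}\eta'$ which is a monomial matrix and permutes $\Sigma$ by a translation. A translation multiplies $\hl(k)$ by a root of unity. So $r(g)$ preserves $D$, and the two subrepresentations are isomorphic.

(3) We may add to $k$ a large multiple of $n$. Define $\theta\in\cX$ by $\theta(u)=\psi_E(\beta\log u)$ on $U_E^1$, and take $\Ind_{E/F}\theta$ and $\Ind_{E/F}\theta\eta$. Then $\lambda\theta_M(u)=\psi_M(\hl(k)\beta\log u)$ on $U_M^1$. Only finitely many weights occur, and $\hl(k)$ depends only on $k$ modulo $n$. So for large $k$, Lemma \ref{lem:kummer} applies to all those with $\hl(k)\ne0$. If $\hl(k)=0$, then its conjugate $\hl(1)$ over $\Q$ also vanishes, and \eqref{eq:eta} applies.
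\end{proof}

\subsection{The remaining prime cases}\label{sec:prime}

\begin{thm}\label{thm:wild}
If $n=p\ge5$, there is an $(\All,(p-1)/2)$-pair.
\end{thm}
\begin{proof}
Let $E=F(\varpi_E)$, where $\varpi_E$ is a root of the separable Eisenstein polynomial $X^p-\varpi^2X-\varpi$. If $\varpi_E(1+y)$ is another root, then $y^{p-1}\equiv\varpi^2\varpi_E^{1-p}$ modulo $p$, so $v_E(y)>1$.

Let $\chi$ be a character of $F^\times$ of level one and order $p$, with $\chi(\varpi)=1$. Norms modulo $\varpi^2$ can be computed in $(\oo/\pp^2)[X]/(X^p-\varpi)$. For $a\in\oo$, this shows that $\Nm_{E/F}(1-a\varpi_E^j)$ is congruent to $1-a^p\varpi$ if $j=1$, and to $1$ if $j\ge2$. Also $\Nm_{E/F}\varpi_E=\varpi$. So $\chi_E$ is a non-trivial character of $E^\times/F^\times\varpi_E^{\Z}U_E^2$.

Let $k\equiv2\pmod p$ be large, and let $\theta$ be a character of finite order represented by $\beta=\varpi_E^{-k}$. Put $V=\Ind_{E/F}\theta$ and $V'=V\otimes\chi$. For $x\ne1$ in $\Sigma$, the valuation of $x(\beta)/\beta-1$ is independent of $k$. So the conjugates of $\theta_M$ are distinct on the elements $1+z$ with $v_E(z)>k/2$. By Mackey's formula, $V$ is irreducible and $V\not\cong V'$.

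Let $r$ be irreducible, with central character $z\mapsto z^h$. Then $r\circ V'=(r\circ V)\otimes\chi^h$, so we may assume $p\nmid h$. Each weight $\lambda$ has sum $h$, and so is not constant. The group $\Gal(M/F)$ is solvable and transitive of degree $p$, hence lies in the affine group of $\F_p$. With $K=F_\lambda$, it follows that $\Gal(M/K)$ is cyclic of order prime to $p$. Thus $R_\lambda$ is a sum of tame characters. The element $\beta_\lambda=\sum_x\lambda(x)x(\beta)$ of $K$ has the form $h\beta(1+y)$ with $v_E(y)>1$. It represents $(\theta_\lambda)_M$. As $p\nmid[M:K]$, it also represents $\theta_\lambda$.

An irreducible $\tau$ of dimension $m<(p-1)/2$ has the form $\Ind_{L/F}\xi$ with $L/F$ tame of degree $m$, and there are finitely many such $L$. Let $\alpha$ represent $\xi$, taking $\alpha=0$ if $\xi$ is tame. Then $\val\alpha\ne\val\beta$. Decompose $K\otimes_FL$ into fields and apply \eqref{eq:twist} to each. For large $k$, independently of $\lambda$ and $\tau$, twisting the $\lambda$-summand by $\chi^h$ multiplies its gamma factor against $\tau$ by
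$$\chi_K(f(\beta_\lambda))^{-h\dim r_\lambda},\qquad f(X)=\Nm_{L/F}(X+\alpha).$$
The proof of Lemma \ref{lem:poly} gives $f(\beta_\lambda)=a\beta^i(1+z)$ with $a\in F^\times$ and $v_E(z)>1$. Hence
$$\chi_K(f(\beta_\lambda))^{[M:K]}=\chi_E(\Nm_{M/E}f(\beta_\lambda))=1.$$
Since $\chi$ has order $p$, we get $\chi_K(f(\beta_\lambda))=1$.
\end{proof}

We return to the notation of Section \ref{sec:odd}, and suppose that $n\ge5$ is prime and $p\equiv q\equiv-1\pmod n$. Then $p>n$, the group $\Gal(M/F)$ is dihedral of order $2n$, and $\hl(-l)\equiv\hl(l)^p$. A constant weight has $\theta_\lambda=1$ for all $\theta\in\cX$. Every other orbit of weights has a representative for which $K=F_\lambda$ is $E$ or $M$. For this representative, $\hl(l)\in K_0$, $\theta_\lambda(\varpi_E)=1$, and $R_\lambda$ is a sum of unramified characters.

\begin{thm}\label{thm:minus}
Under these assumptions there is a $(\{\wedge^1,\dots,\wedge^n\},2)$-pair. If $n\ge13$, there is an $(\All,2)$-pair.
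\end{thm}
\begin{proof}
In this proof $\log$ is truncated after degree $n$. It gives Galois-equivariant isomorphisms $U_K^1/U_K^{n+1}\to\pp_K/\pp_K^{n+1}$. An element $b=\sum_{l=1}^{n-1}a_l\varpi_E^{-l}$ with $a_l\in\oo$ defines $\theta\in\cX$ by $\theta(u)=\psi_E(b\log u)$ on $U_E^1$. Then, on $U_K^1$,
\begin{equation}\label{eq:blambda}
\theta_\lambda(u)=\psi_K(b_\lambda\log u),\qquad b_\lambda=\sum_l\hl(l)a_l\varpi_E^{-l}.
\end{equation}
Let $b'$ define $\theta'$ in the same way. We must compare the factors of $\omega=\theta_\lambda\chi_K\nu$ and $\omega'=\theta'_\lambda\chi_K\nu$, where $\chi$ is a character of $F^\times$ and $\nu$ is unramified. If $\chi$ has level at least $2$, then $\chi_K$ has level at least $2n$ and is represented by an element of $F$. By \eqref{eq:twist}, both factors equal that of $\chi_K\nu$.

So let $\chi$ have level at most one. Then $\omega(u)=\psi_K(B\log u)$ on $U_K^1$, with $B=c\varpi_E^{-n}+b_\lambda$, where $c\in\oo^\times\cup\{0\}$ depends only on $\chi$. Discard the terms of $B$ whose coefficient is not a unit, and suppose that what remains is $\sum_{l=1}^kB_l\varpi_E^{-l}$ with $B_k\ne0$. Put
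$$y=\sum_{l<k}\frac{B_l}{B_k}X^{k-l},\qquad S(B)=B_k\cdot\bigl(\text{coefficient of $X^k$ in }(1+y)\log(1+y)\bigr).$$
As $\tr_{K/K_0}\varpi_E^j=0$ for $-n<j<0$, we have $\omega(B)=\omega(B_k\varpi_E^{-k})\psi_K(S(B))$. The summands of $G$ in \eqref{eq:eps} are $\psi_K(Bx^2/2)$, and they depend only on the leading term of $B$. Therefore, if $B$ and the corresponding element $B'$ have the same leading term,
\begin{equation}\label{eq:ratio}
\gamma(s,\omega',\psi_K)/\gamma(s,\omega,\psi_K)=\psi_K\bigl(S(B)-S(B')\bigr).
\end{equation}

For the first assertion, take
$$b=\varpi_E^{-3}+\varpi_E^{-5}+\dots+\varpi_E^{-(n-2)},\qquad b'=b+\varpi_E^{-1}.$$
Let $\lambda$ be a non-constant weight with values in $\{0,1\}$. Suppose that $\hl(l)\equiv0$ for $l=3,5,\dots,n-2$. Then the same holds for all $l\not\equiv0,\pm1\pmod n$, and so
\begin{equation}\label{eq:fourier}
n\lambda(\zeta)\equiv\hl(0)+\hl(1)\zeta+\hl(-1)\zeta^{-1}.
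\end{equation}
A non-constant function of this form takes each value at most twice, which is impossible for $n\ge5$. Hence $B$ and $B'$ have the same leading term. All the indices $l$ that occur are odd, so $k$ is odd and $y$ is a polynomial in $X^2$. Thus $S(B)=S(B')=0$.

For the second assertion, take
$$b=\varpi_E^{-(n-2)}+\varpi_E^{-(n-5)},\qquad b'=b+\varpi_E^{-2}-\varpi_E^{-5}.$$
If $\hl(2)\equiv\hl(5)\equiv0$, then $\omega=\omega'$. Otherwise \eqref{eq:ratio} applies. The table lists the exponents of $X$ that can occur in $y$.
$$\begin{array}{c|c|c|c}
\text{case}&k&\text{for }B&\text{new for }B'\\\hline
c=0,\ \hl(2)\equiv0&n-5&\text{none}&n-10\\
c=0,\ \hl(2)\not\equiv0&n-2&3&n-7,\ n-4\\
c\ne0&n&2,\ 5&n-5,\ n-2
\end{array}$$
Recall that $n\ge13$ is prime. In the first two rows, $k$ is not a sum of listed exponents that includes a new one, so the ratio is $1$. In the last row the only such sums are $(n-2)+2$ and $(n-5)+5$. They give
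$$S(B')-S(B)\equiv c^{-1}Q(\lambda),\qquad Q(\lambda)=\hl(2)\hl(-2)-\hl(5)\hl(-5)\in\oo.$$
The function $Q$ is constant on the orbit of $\lambda$, which has $[K:F]$ elements. Also $Q(\lambda)\equiv0$ for the weights that we set aside. So the product of all the ratios is
$$\psi\Bigl(-c^{-1}\sum_{\lambda\in\Z^\Sigma}\dim r_\lambda\cdot Q(\lambda)\Bigr).$$
The multiplicity $\dim r_\lambda$ is invariant under all permutations of $\Sigma$, in particular under $\zeta\mapsto\zeta^a$ for $a$ prime to $n$. So $\sum_\lambda\dim r_\lambda\cdot\hl(l)\hl(-l)$ is the same for $l=2$ and $l=5$, and the product is $1$.
\end{proof}

\section{Local converse theorems}\label{sec:converse}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For even $n$, all three parts follow from Theorem \ref{thm:even} with $d=n/2$. Let $n\ge5$ be odd.

(1) Let $E=F(\varpi_E)$ with $\varpi_E^n=\varpi$, and let $\beta=\varpi_E^{2-n}$. Then $E^\times/F^\times\beta^{\Z}U_E^2\cong U_E^1/U_E^2$ has a non-trivial character $\eta$. Take $\Lambda$ with unitary central character. The representations $\pi_\Lambda$ and $\pi_{\Lambda\otimes\eta}$ have the same central character, and are not isomorphic because their simple characters differ. Now apply Proposition \ref{prop:RS}.

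(2) The case $n=p$ is Theorem \ref{thm:wild}. Suppose that $p\nmid n$ and $\gcd(n,q-1)>1$. If $p\nmid n-2$, use Theorem \ref{thm:odd}(2) with $k=n-2$. If $n=p+2$, use Theorem \ref{thm:odd}(1) with $k=p$. In the remaining case $p$ is odd, $p\mid n-2$ and $n\ge3p+2$, and Theorem \ref{thm:odd}(2) applies with $k=n+2$.

(3) Use Theorem \ref{thm:odd}(3) with $k=n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ram}]
For composite $n$, use Theorem \ref{thm:even}. Let $n\ge5$ be prime. If $n=p$ or $q\equiv1\pmod n$, use Theorem \ref{thm:sharp}(2). If $p\not\equiv0,\pm1\pmod n$, use Theorem \ref{thm:odd}(1) with $k=p+n$, for which $t(k)\ge2$. What remains is the case $p\equiv q\equiv-1\pmod n$, which is Theorem \ref{thm:minus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Here $F=\Q_p$, $\varpi=p\ge19$, and $\ker\psi=\pp$. Let $V,V'$ be irreducible of dimension $5$, with $r\circ V\sim_2r\circ V'$ for all $r$. Then $\det V=\det V'$. Every character of $F^\times$ is a fifth power, so after a common twist both determinants are trivial. Then $V=\Ind_{E/F}\theta$ with $\theta$ trivial on $F^\times$, where $E$ is either unramified or $F(p^{1/5})$.

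Extend the $p$-adic logarithm to $E^\times$ by $\log p=0$. It maps $U_E^1$ isomorphically onto $\pp_E$. So we can write
$$\theta(u)=\theta^0(u)\psi_E(b\log u),$$
with $\tr_{E/F}b=0$, and with $\theta^0$ tame and trivial on $F^\times$. Let $k$ be the level of $\theta$. The Swan conductor of $V$ is $5k$ if $E$ is unramified. If $E$ is ramified, it equals $k$ and is prime to $5$. Hence $V'$ is given by data $\theta',\theta'^0,b'$ with the same $E$ and $k$.

If $k=0$, we use the theorem of Nien--Zhang \cite{NZ}: a regular character of $\F_{p^5}^\times$ is determined up to conjugacy by its restriction to $\F_p^\times$ and the Gauss sums of its twists by characters of $\F_p^\times$. This gives $V\cong V'$. From now on $k\ge1$.

\emph{Step 1: the leading terms and the tame parts.} For $c\in F$ we have $\val(b+c)=\min(\val b,\val c)$. Twist by $u\mapsto\psi(c\log u)$, and then by tame characters. By \eqref{eq:twist}, $\Nm(b'+c)\in\Nm(b+c)U_F^1$. If $E$ is ramified, this gives $b'\in bU_E^1$, since $5\nmid p-1$. If $E$ is unramified, the residues $\bar b,\bar b'$ of $p^kb,p^kb'$ generate $\F_{p^5}$ and have the same characteristic polynomial. After conjugating $\theta'$, we again have $b'\in bU_E^1$.

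Put $g(X)=X-X\log X$ and $\Delta(c)=\tr_{E/F}(g(b'+c)-g(b+c))$. As before, $G$ in \eqref{eq:eps} depends only on the leading term. So \eqref{eq:eps} gives
$$(\theta^0/\theta'^0)(b+c)\cdot\psi(\Delta(c))=1,\qquad c\in F.$$
The first factor has order prime to $p$, and the second has $p$-power order. So both are $1$, and $\Delta(c)\in\pp$.

It follows that $\theta^0=\theta'^0$. In the ramified case, this is because $b$ generates $E^\times/F^\times U_E^1$. In the unramified case, the sum of a non-trivial character over $\bar b+\F_p$ has absolute value at most $4\sqrt p<p$, by \cite{Katz}.

\emph{Step 2: the standard factors.} Suppose that $\theta\ne\theta'$. Then $\delta=b'-b$ has $j=-v_E(\delta)\ge1$. For $\val Y>\val X$,
$$g(X+Y)=g(X)-Y\log X+\sum_{i\ge1}\frac{(-1)^iY^{i+1}}{i(i+1)X^i}.$$
We apply this to $\Delta(c_0+c)$, where $c_0\in F$ and $x=c/(b+c_0)\in\pp_E$, and also to $\Delta(c)$, where $x=b/c\in\pp_E$. In both cases we get a term independent of $c$ plus a series $\sum_{i\ge1}\Delta_i$. Here $\Delta_i$ is homogeneous in $c$, of degree $i$ in the first case and $-i$ in the second, and
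$$\val\Delta_i\ge\val(\delta x^i)-\log_p(i+1).$$
For $i\le4$ we have $\Delta_i=\pm i^{-1}\tr(\delta x^iu_i)$ with $u_i\in U_E^1$.

Fix $1\le i\le4$. Averaging over $c\mu_{p-1}$ against a power of the Teichm\"uller character gives $\sum_{h\ge0}\Delta_{i+h(p-1)}\in\pp$. Since $\val x\ge\frac15$ and $p\ge19$, the terms with $h\ge1$ have valuation greater than $\val(\delta x^i)$. Therefore
\begin{equation}\label{eq:trace}
\val\tr(\delta x^i)>\val(\delta x^i)\qquad\text{if }1\le i\le4\text{ and }\val(\delta x^i)\le0.
\end{equation}

If $E$ is unramified, take $i=1$ and $\val x=j$. The elements $(\bar b+a)^{-1}$ with $a\in\F_p$ span $\F_{p^5}$, so some $c_0$ contradicts \eqref{eq:trace}. Hence $E$ is ramified, and $5\nmid j$. Now \eqref{eq:trace} fails whenever $iv_E(x)\le j$ and $iv_E(x)\equiv j\pmod5$. If $k\equiv\pm1\pmod5$, then $iv_E(x)$ can be $1,2,3$ or $4$. If $k\equiv\pm2\pmod5$, it can be $2,3,4$ or $6$. So $j=1$ and $k\equiv\pm2\pmod5$.

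\emph{Step 3: the other representations $r$.} After a common unramified twist, $\theta^0=1$. Then $\theta,\theta'\in\cX$, and $\eta=\theta'/\theta$ has level one. Write $b=\sum_{l=1}^4a_l\varpi_E^{-l}$ with $a_l\in F$. Formula \eqref{eq:blambda} holds with the full logarithm.

Let $\chi_1,\chi_2$ be ramified characters of $F^\times$ of the same level. For a weight $\kappa$, with $K=F_\kappa$, put
$$C_\kappa=\frac{\epsilon(s,\theta'_\kappa\chi_{1,K},\psi_K)\,\epsilon(s,\theta_\kappa\chi_{2,K},\psi_K)}{\epsilon(s,\theta'_\kappa\chi_{2,K},\psi_K)\,\epsilon(s,\theta_\kappa\chi_{1,K},\psi_K)}.$$
Each of $\theta_\kappa,\theta'_\kappa$ is trivial or has level prime to $5$. So these four characters are ramified, and their levels do not depend on which $\chi_i$ is used. Thus $C_\kappa$ is unchanged by a common unramified twist, and Lemma \ref{lem:weights} gives $\prod_{\kappa\in\cW_F\backslash\Z^\Sigma}C_\kappa^{\dim r_\kappa}=1$ for all $r$. The indicator function of an $S_5$-orbit $O$ of weights is an integral combination of the functions $\kappa\mapsto\dim r_\kappa$. Hence
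\begin{equation}\label{eq:orbit}
\prod_{\kappa\in\cW_F\backslash O}C_\kappa=1.
\end{equation}
In the same way, the Swan conductors of $\Ind_{F_\kappa/F}\theta_\kappa$ and of $\Ind_{F_\kappa/F}\theta'_\kappa$ have the same sum over $\cW_F\backslash O$.

For $\zeta\in\mu_5$ we have $\zeta+\zeta^{-1}\in\Z_p$. Choose $\lambda$ with $\lambda(\zeta)=\lambda(\zeta^{-1})$ congruent to $\zeta+\zeta^{-1}$ modulo a high power of $p$, and let $O$ be its $S_5$-orbit. Modulo that power, $\hl(\pm1)$ is $5$ and $\hl(\pm2)$ is $0$.

Let $\kappa\in O$ have $\hat\kappa(2)\equiv0$, so that $\kappa$ satisfies \eqref{eq:fourier}. Then the two pairs of points on which $\kappa$ repeats a value have the same product. After a translation, $\kappa$ is therefore $\lambda$ or $\zeta\mapsto\lambda(\zeta^2)$. The second has $\hat\kappa(2)\equiv5$, so $\kappa\in\cW_F\lambda$.

For every other $\kappa\in O$, both $\hat\kappa(\pm2)$ are units. Then $b_\kappa$ and $b'_\kappa$ have valuation $-k$ and the same leading term. If the $\chi_i$ are tame, this gives $C_\kappa=1$ by \eqref{eq:twist}. If $\chi_i$ is represented by $c_i$, then
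$$C_\kappa=\eta_\kappa(b_\kappa+c_2)/\eta_\kappa(b_\kappa+c_1).$$
Since $k\equiv\pm2\pmod5$, the two elements $b_\kappa+c_i$ lie both in $b_\kappa U_K^2$ or both in $F^\times U_K^2$. So again $C_\kappa=1$.

By \eqref{eq:orbit}, $C_\lambda=1$. By the statement on Swan conductors, the characters $\theta_\lambda$ and $\theta'_\lambda$ of $E^\times$ have the same level $k_1$. Their quotient $\eta_\lambda$ has level one, and $k_1\equiv\pm1\pmod5$.

If $k_1=1$, we take the $\chi_i$ tame and get $\Nm(b'_\lambda/b_\lambda)\in U_F^1$. Then $b'_\lambda\in b_\lambda U_E^1$, which contradicts $\eta_\lambda\ne1$. If $k_1\ge4$, there is $c\in F$ with $\val c<0$ and $v_E(c/b_\lambda)=\pm1$. Then $\eta_\lambda(b_\lambda+uc)$ is a non-constant function of $u\in\oo^\times$, which contradicts $C_\lambda=1$. Hence $\theta=\theta'$ and $V\cong V'$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Exchanging the parameters of an $(\All,t)$-pair gives a second bijection between supercuspidal representations and irreducible parameters with the same factors $\gamma(s,\pi,r\otimes\tau,\psi)$, for all $r$ and all $\tau$ of rank less than $t$. So these factors alone do not characterize the local Langlands correspondence.
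\item We have not determined the optimal rank of twists for $\cR=\All$ for general odd $n$ outside Theorem \ref{thm:sharp}(2). Among the exceptions in Theorem \ref{thm:ram}, we have decided only the case $n=5$, $F=\Q_p$.
\end{enumerate}
\end{rem}

\end{document}
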